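# On attainability of Kendall's tau matrices and concordance signatures in the presence of ties

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNeil, Nešlehová and Smith determined the concordance signatures and Kendall's tau matrices of random vectors with continuous margins. We study the same problems for arbitrary margins. Their characterization of signatures is extended to all nested patterns of ties, and nesting is shown to be necessary for this. It is also extended to arbitrary patterns of ties with total probability at most $(2/3)2^{-d}$ in dimension $d$, a bound that is optimal up to a factor of order $\sqrt d$. The bivariate signatures are described exactly. The closure of the set of Kendall's $\tau_b$ matrices is proved to be the set of correlation matrices of symmetric $\{-1,0,1\}$-valued random vectors, and every interior point of this set is attained. The boundary admits no effective description: in every sufficiently large fixed dimension, attainability is undecidable, both for signatures and for $\tau_b$ matrices.

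## 1 Introduction

Rank correlations are often estimated, or elicited from experts, for variables with ties. Examples are credit ratings, claim counts and losses that vanish in most years. The usual coefficient is then the $\tau_b$ of Kendall (1945). A modeler who is given a matrix of such coefficients needs to know whether any joint distribution has them.

For continuous margins the answer is due to McNeil, Nešlehová and Smith (2022), henceforth MNS. Their main theorem identifies the attainable vectors of concordance probabilities with a simplex. They deduce that the Kendall's tau matrices form the cut polytope, as conjectured by Hofert and Koike (2019). This polytope also describes the correlations of symmetric Bernoulli variables (Huber and Marić, 2019), and Hansen (2026) has studied its volume. For Spearman's rho, every correlation matrix is attainable precisely when $d\le9$ (Devroye and Letac, 2015; Wang and Zhang, 2026). These results on rank correlations all assume continuous margins. The work on attainability with ties that we know of is bivariate and concerns the range of a coefficient for given margins (Denuit and Lambert, 2005; Nešlehová, 2007; Perrone et al., 2022).

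Ties change the answer. MNS point out that the $3\times3$ correlation matrix with off-diagonal entries $-5/12$ cannot occur for continuous margins. Yet it is the $\tau_b$ matrix of a uniformly distributed permutation of $(1,2,3)$.

In this paper we drop the continuity assumption. We take the concordance signature of $\boldsymbol X$ to be the law of $\operatorname{sign}(\boldsymbol X-\boldsymbol X^*)$, where $\boldsymbol X^*$ is an independent copy. This is a symmetric law on $\{-1,0,1\}^d$. The theorem of MNS says that all symmetric laws without zeros are attainable. We find every face of the simplex of symmetric laws that is attainable in its entirety (Theorem 1). We show that an explicit neighborhood of the face of MNS is attainable (Theorem 2), and we solve the bivariate problem completely (Theorem 3). For $\tau_b$ matrices we determine the attainable set up to its boundary in every dimension (Theorem 4).

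One would like an exact description of both sets in all dimensions, as in the continuous case. We prove that no effective description exists (Theorem 5). Undecidability is known for inequalities between graph densities (Hatami and Norin, 2011) and for conditional information inequalities (Li, 2021). Here it arises for the attainability of a single matrix of pairwise coefficients.

## 2 Concordance signatures with ties

Let $\boldsymbol X$ be a random vector in $\mathbb R^d$, $d\ge2$, with arbitrary margins. An asterisk always denotes an independent copy. Put $\boldsymbol S=S(\boldsymbol X)=\operatorname{sign}(\boldsymbol X-\boldsymbol X^*)$, taken componentwise with $\operatorname{sign}0=0$. This vector takes values in $\mathcal V_d=\{-1,0,1\}^d$. The *tie set* of $\boldsymbol v\in\mathcal V_d$ is $J(\boldsymbol v)=\{i:v_i=0\}$, and $\delta_{\pm\boldsymbol v}$ denotes the uniform law on $\{\boldsymbol v,-\boldsymbol v\}$.

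**Definition 1.** The *concordance signature* of $\boldsymbol X$ is the law of $\boldsymbol S$. A *candidate* is a probability vector $q$ on $\mathcal V_d$ with $q(\boldsymbol v)=q(-\boldsymbol v)$ for all $\boldsymbol v$. It is *attainable* if it is the signature of some random vector. Its *tie probability* is $t(q)=\sum_{J(\boldsymbol v)\ne\emptyset}q(\boldsymbol v)$.

The margins are continuous exactly when $t(q)=0$. In that case the numbers $q(\boldsymbol v)+q(-\boldsymbol v)$ are the weights of the extremal mixture copula of MNS, and their Theorem 1 gives a linear bijection between these weights and the concordance probabilities. Their characterization can thus be stated as follows: *every candidate with $t(q)=0$ is attainable.*

We use two matrices derived from the signature:
$$M(\boldsymbol X)=\mathbb E(\boldsymbol S\boldsymbol S^\top),\qquad C(\boldsymbol X)=\big(\mathbb P(S_i=S_j=0)\big)_{i,j}.$$
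The second is the *tie matrix*. For any real vector $q$ on $\mathcal V_d$ we likewise write $C(q)_{ij}=\sum_{v_i=v_j=0}q(\boldsymbol v)$. For a matrix $M$ with positive diagonal, let $N(M)_{ij}=M_{ij}/\sqrt{M_{ii}M_{jj}}$. If no component of $\boldsymbol X$ is constant, its *$\tau_b$ matrix* is $N(M(\boldsymbol X))$.

For a random vector $\boldsymbol Y$, let $A(\boldsymbol Y)$ be the event that $\boldsymbol Y$ falls on an atom of its distribution.

**Lemma 1.**

(i) $\mathbb P(\boldsymbol Y=\boldsymbol Y^*)\le\mathbb P\{A(\boldsymbol Y)\}^2$, with equality if and only if $\boldsymbol Y$ has at most one atom.

(ii) $\mathbb P(\boldsymbol Y=\boldsymbol Y^*,\boldsymbol Z=\boldsymbol Z^*)=0$ if and only if $A(\boldsymbol Y)\cap A(\boldsymbol Z)$ is a null event.

*Proof.* Part (i) follows from $\mathbb P(\boldsymbol Y=\boldsymbol Y^*)=\sum_{\boldsymbol y}\mathbb P(\boldsymbol Y=\boldsymbol y)^2$. For (ii), there are only countably many atoms, so $A(\boldsymbol Y)\cap A(\boldsymbol Z)$ has positive probability exactly when $(\boldsymbol Y,\boldsymbol Z)$ has an atom. ∎

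## 3 Extremal mixtures with ties

In an extremal mixture copula, the order of two points is decided by the one farther from the center. This mechanism underlies the theorem of MNS, and our first construction adapts it to ties.

For a finite measure $\mu$ on $\mathbb R^d$ with total mass $|\mu|$, let $Q(\mu)$ be the image of $\mu\otimes\mu$ under $(\boldsymbol x,\boldsymbol y)\mapsto\operatorname{sign}(\boldsymbol x-\boldsymbol y)$. Its mass is $|\mu|^2$, so a candidate is attainable exactly when it has the form $Q(\mu)$. Write $R_{\boldsymbol v}=\{\boldsymbol x:x_i=0\text{ for }i\in J(\boldsymbol v)\}$.

**Lemma 2.** Let $\mu,\nu$ be finite measures concentrated on $R_{\boldsymbol v}$, and let $\beta\ge0$. Each of
$$Q(\mu)+Q(\nu)+2|\mu||\nu|\,\delta_{\pm\boldsymbol v}\qquad\text{and}\qquad Q(\mu)+\beta\,\delta_{\pm\boldsymbol v}$$
equals $Q(\rho)$ for some measure $\rho$ concentrated on $R_{\boldsymbol v}$.

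*Proof.* Applying $\tanh$ to every coordinate changes neither $Q$ nor $R_{\boldsymbol v}$. We may thus assume that both measures are concentrated on $(-1,1)^d$. Translate $\nu$ by $2\boldsymbol v$ and add it to $\mu$. Every pair with one point from each part has sign vector $\pm\boldsymbol v$, which gives the first assertion.

For the second, spread $\nu$ uniformly on $\{u\boldsymbol v:0<u<1\}$, so that $Q(\nu)=|\nu|^2\delta_{\pm\boldsymbol v}$. Choose its mass to satisfy $|\nu|^2+2|\mu||\nu|=\beta$. ∎

The second construction shows that the law of $\boldsymbol S$ given $\boldsymbol S\ne\boldsymbol 0$ can be any symmetric law with full support.

**Proposition 1.** Let $\lambda_{\boldsymbol v}=\lambda_{-\boldsymbol v}>0$ for $\boldsymbol v\in\mathcal V_d\setminus\{\boldsymbol 0\}$. For all sufficiently small $\varepsilon>0$ there is a $\mathcal V_d$-valued random vector whose signature satisfies $q(\boldsymbol v)=\varepsilon\lambda_{\boldsymbol v}$ for all $\boldsymbol v\ne\boldsymbol 0$.

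*Proof.* On the linear space of real vectors $p=(p_{\boldsymbol v})_{\boldsymbol v\neq\boldsymbol 0}$ with $p_{\boldsymbol v}=p_{-\boldsymbol v}$, set $p_{\boldsymbol 0}=1-\sum_{\boldsymbol v\ne\boldsymbol 0}p_{\boldsymbol v}$ and
$$\Psi(p)_{\boldsymbol v}=\sum_{\operatorname{sign}(\boldsymbol u-\boldsymbol u')=\boldsymbol v}p_{\boldsymbol u}p_{\boldsymbol u'}=2p_{\boldsymbol v}+O(\|p\|^2),\qquad\boldsymbol v\ne\boldsymbol 0.$$
The linear term comes from the pairs $(\boldsymbol v,\boldsymbol 0)$ and $(\boldsymbol 0,-\boldsymbol v)$. The polynomial map $\Psi$ sends this space to itself. By the inverse function theorem, $\Psi(p)=\varepsilon\lambda$ has a solution $p=\varepsilon\lambda/2+O(\varepsilon^2)$. For small $\varepsilon$ this solution, together with $p_{\boldsymbol 0}$, is a probability distribution on $\mathcal V_d$. ∎

## 4 Characterization of concordance signatures

The first result reduces to the characterization of MNS when $\mathcal A=\{-1,1\}^d$.

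**Theorem 1.** Let $\mathcal A=-\mathcal A$ be a nonempty subset of $\mathcal V_d$. All candidates concentrated on $\mathcal A$ are attainable if and only if the tie sets $J(\boldsymbol v)$, $\boldsymbol v\in\mathcal A$, are totally ordered by inclusion.

*Proof.* If the tie sets are ordered, write $q=\sum_j\beta_j\delta_{\pm\boldsymbol v_j}$ with $R_{\boldsymbol v_1}\subseteq R_{\boldsymbol v_2}\subseteq\cdots$. Start from the zero measure and add the terms in this order, using Lemma 2.

Otherwise there are $\boldsymbol v,\boldsymbol v'\in\mathcal A$ and indices $i\in J(\boldsymbol v)\setminus J(\boldsymbol v')$, $j\in J(\boldsymbol v')\setminus J(\boldsymbol v)$. Suppose that $\boldsymbol X$ has signature $(\delta_{\pm\boldsymbol v}+\delta_{\pm\boldsymbol v'})/2$. By Lemma 1, $A(X_i)$ and $A(X_j)$ are almost surely disjoint and each has probability at least $1/\sqrt2$. This is impossible. ∎

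Next we allow all patterns of ties at once. Let $m_d=\binom d{\lfloor d/2\rfloor}$, so that $m_d\le2^{d-1}$ and $m_d\sim2^d\sqrt{2/(\pi d)}$. By the theorems of Sperner (1928) and Dilworth (1950), the subsets of $\{1,\dots,d\}$ can be partitioned into $m_d$ chains.

**Theorem 2.** Let $q$ be a candidate with tie probability $t$.

(i) If $t\le1/(2^d+m_d)$, and in particular if $t\le(2/3)2^{-d}$, then $q$ is attainable.

(ii) If $t\le1/m_d$, then some attainable signature agrees with $q$ at every $\boldsymbol v$ with $J(\boldsymbol v)\ne\emptyset$.

(iii) For every $t\in(1/m_d,1]$ there is a candidate for which the conclusion of (ii), and hence that of (i), fails.

*Proof.* Write $m=m_d$ and $q=q^{\rm tie}+q^0$, where $q^0$ is the restriction of $q$ to $\{-1,1\}^d$. Split $q^{\rm tie}=r_1+\dots+r_m$ according to the chain that contains the tie set. Number the parts so that their masses satisfy $t_1\ge\dots\ge t_m\ge0$. By Theorem 1 and rescaling, $r_j=Q(\mu_j)$ with $|\mu_j|=\varepsilon_j=\sqrt{t_j}$.

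Given any $\boldsymbol s_2,\dots,\boldsymbol s_m\in\{-1,1\}^d$, join the measures $\mu_j$ one at a time by Lemma 2. The result $\mu$ satisfies
$$Q(\mu)=q^{\rm tie}+\sum_{j=2}^m\lambda_j\delta_{\pm\boldsymbol s_j},\qquad\lambda_j=2\varepsilon_j\sum_{l<j}\varepsilon_l\le2\sum_{l<j}t_l\le2t.$$
By the Cauchy–Schwarz inequality, its mass is
$$t+\sum_j\lambda_j=\Big(\sum_j\varepsilon_j\Big)^2\le mt.$$
If $mt\le1$, Lemma 2 lets us add a multiple of $\delta_{\pm\boldsymbol 1}$ to bring the mass to one. This proves (ii).

For (i), we choose the $\boldsymbol s_j$ successively so that $q^0-\sum_{2\le l\le j}\lambda_l\delta_{\pm\boldsymbol s_l}$ stays nonnegative. Before each step this remainder has mass at least $1-mt\ge2^dt$. It is a combination of the $2^{d-1}$ laws $\delta_{\pm\boldsymbol s}$, so one of them has a coefficient of at least $2t\ge\lambda_j$. Take it as $\delta_{\pm\boldsymbol s_j}$. At the end, $q-Q(\mu)$ is a nonnegative combination of laws $\delta_{\pm\boldsymbol s}$ with $R_{\boldsymbol s}=\mathbb R^d$. Lemma 2 allows us to add them all.

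For (iii), let $q$ give probability $t/m$ to each tie set of size $\lfloor d/2\rfloor$ and none to other nonempty tie sets. Suppose that the signature of $\boldsymbol X$ has this property. By Lemma 1, the $m$ events $A(\boldsymbol X_J)$ with $|J|=\lfloor d/2\rfloor$ are almost surely disjoint, and each has probability at least $\sqrt{t/m}$. Hence $mt\le1$. ∎

**Remark 1.** The threshold in (ii) is exact. We have not determined the exact threshold in (i). It lies between $1/(2^d+m_d)$ and $1/m_d$, which differ by a factor of order $\sqrt d$.

In two dimensions there is a complete answer, and the attainable set is not convex.

**Theorem 3.** Let $q$ be a candidate on $\mathcal V_2$, and put $a=C(q)_{11}$, $b=C(q)_{22}$, $c=C(q)_{12}$. Then $q$ is attainable if and only if
$$\sqrt a+\sqrt b\le1+\sqrt c.\tag{1}$$

*Proof.* Let $\boldsymbol X$ have signature $q$. We may assume $a,b>0$, since (1) is trivial otherwise. The functions $f(x)=\mathbb P(X_1=x)/\sqrt a$ and $g(y)=\mathbb P(X_2=y)/\sqrt b$ satisfy $\sum f^2=\sum g^2=1$, so they take values in $[0,1]$. Thus $f+g\le1+fg$, and
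$$\sqrt a+\sqrt b=\mathbb E\{f(X_1)+g(X_2)\}\le1+\sum_{x,y}\mathbb P\{\boldsymbol X=(x,y)\}f(x)g(y)\le1+\sqrt c$$
by the Cauchy–Schwarz inequality.

Conversely, assume (1). A candidate is determined by $a,b,c$ and the proportion $\pi$ of concordant pairs among untied pairs; take any $\pi$ if $t(q)=1$. Let $\mu$ consist of three parts:

- mass $\sqrt c$ at the origin;
- nonatomic mass $\sqrt b-\sqrt c$ on the negative horizontal axis;
- nonatomic mass $\sqrt a-\sqrt c$ on the vertical axis, a proportion $\pi$ of it above the origin.

Then $C(Q(\mu))=C(q)$, and a proportion $\pi$ of the untied mass of $Q(\mu)$ is concordant. By (1), $|\mu|\le1$. Use Lemma 2 to add $(1-|\mu|^2)\{\pi\delta_{\pm(1,1)}+(1-\pi)\delta_{\pm(1,-1)}\}$. The result is $q$. ∎

## 5 Kendall rank correlation matrices

Let $\mathcal K_d$ be the set of all $d\times d$ $\tau_b$ matrices. Let $\mathcal C_d$ be the polyhedral cone generated by the matrices $\boldsymbol v\boldsymbol v^\top$, $\boldsymbol v\in\mathcal V_d$, and put
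$$\mathcal T_d=\{N(M):M\in\mathcal C_d\text{ has positive diagonal}\}.$$
Equivalently, $\mathcal T_d$ consists of the correlation matrices of symmetric $\mathcal V_d$-valued random vectors. Allowing only $\boldsymbol v\in\{-1,1\}^d$ would give the cut polytope. Interiors are taken among symmetric matrices with unit diagonal.

**Theorem 4.** For every $d$,
$$\operatorname{int}\mathcal T_d\subseteq\mathcal K_d\subseteq\mathcal T_d=\overline{\mathcal K_d}.$$
Moreover, if $P\in\mathcal T_d$ and $0<\eta\le1$, then $(1-\eta)P+\eta I$ is the $\tau_b$ matrix of a random vector whose components each take three values.

*Proof.* Since $M(\boldsymbol X)\in\mathcal C_d$, we have $\mathcal K_d\subseteq\mathcal T_d$.

Let $P=N(M')$ with $M'\in\mathcal C_d$, and let $\Delta$ be the diagonal part of $M'$. Then $(1-\eta)P+\eta I=N(M)$ for $M=(1-\eta)M'+\eta\Delta$. The matrix $\sum_{\boldsymbol v\in\mathcal V_d}\boldsymbol v\boldsymbol v^\top$ is a multiple of $I$, and nonnegative diagonal matrices belong to $\mathcal C_d$. Hence $M-\gamma\sum_{\boldsymbol v}\boldsymbol v\boldsymbol v^\top\in\mathcal C_d$ for small $\gamma>0$. It follows that $M=\sum_{\boldsymbol v\ne\boldsymbol 0}\lambda_{\boldsymbol v}\boldsymbol v\boldsymbol v^\top$ with $\lambda_{\boldsymbol v}=\lambda_{-\boldsymbol v}>0$. Proposition 1 gives a $\mathcal V_d$-valued $\boldsymbol X$ with $M(\boldsymbol X)=\varepsilon M$, which proves the last assertion.

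Every interior point of $\mathcal T_d$ has the form $(1-\eta)P+\eta I$, and every point of $\mathcal T_d$ is a limit of such matrices. It therefore remains to show that $\mathcal T_d$ is closed.

Suppose that $N(M^{(k)})\to P$ with $M^{(k)}\in\mathcal C_d$. Pass to a subsequence along which all ratios $M^{(k)}_{ii}/M^{(k)}_{jj}$ converge in $[0,\infty]$. Call $i$ and $j$ equivalent if the limit is positive and finite. Matrices in $\mathcal C_d$ satisfy $|M_{ij}|\le\min(M_{ii},M_{jj})$, so $P_{ij}=0$ for inequivalent indices.

On an equivalence class, divide the principal submatrix of $M^{(k)}$ by one of its diagonal entries. The result converges to a matrix with positive diagonal. This limit lies in the corresponding lower-dimensional cone, because that cone is closed. The direct sum $M$ of these limits belongs to $\mathcal C_d$, and $N(M)=P$. ∎

**Remark 2.** The sample $\tau_b$ matrix of a data set is the $\tau_b$ matrix of its empirical distribution. By Theorem 4 and the law of large numbers, sample $\tau_b$ matrices form a dense subset of $\mathcal T_d$, even if every variable is restricted to three categories.

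To examine the boundary we need an elementary lemma.

**Lemma 3.** Let $\boldsymbol V$ be $\mathcal V_3$-valued. Suppose that $P=N(\mathbb E\boldsymbol V\boldsymbol V^\top)$ has rank two and no off-diagonal entry $\pm1$. After reordering the components and changing their signs, one of the following holds:

(I) $V_1+V_2+V_3=0$ almost surely, in which case $P_{12}P_{13}P_{23}\le0$;

(II) $V_1+V_2=2V_3$ almost surely, in which case $|V_1|=|V_2|$ and $|P_{13}|=|P_{23}|$.

*Proof.* There is a relation $\sum a_iV_i=0$ in which no coefficient vanishes, and $\boldsymbol V$ takes two linearly independent values. Change signs so that all $a_i>0$. A nonzero solution in $\mathcal V_3$ is either $\pm(\boldsymbol e_i-\boldsymbol e_j)$ with $a_i=a_j$, or $\pm(\boldsymbol e_i+\boldsymbol e_j-\boldsymbol e_k)$ with $a_k=a_i+a_j$. Two independent solutions exist only if $\boldsymbol a$ is proportional to $(1,1,1)$ or to a permutation of $(1,1,2)$.

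In case (I) we have $V_iV_j\le0$ for $i\ne j$. In case (II) we have $|V_1|=|V_2|$ and $V_1V_3=V_2V_3=V_3^2$. ∎

**Proposition 2.** For $d\ge3$, each of the following sets is strictly contained in the next: the cut polytope, $\mathcal K_d$, $\mathcal T_d$, and the set of all correlation matrices. For $d=2$ they coincide.

*Proof.* The inclusions follow from MNS and Theorem 4, and the case $d=2$ is immediate. For strictness it suffices to treat $d=3$ and append an identity block.

The indicators of three equally likely events that partition the sample space have all $\tau_b$ equal to $-1/2$. This violates the inequality $P_{12}+P_{13}+P_{23}\ge-1$, which holds on the cut polytope.

Next let $(P_{12},P_{13},P_{23})=(3/5,4/5,0)$. This matrix has rank two. It belongs to $\mathcal T_3$, as is seen by giving weights $9$ and $16$ to $(1,1,0)$ and $(1,0,1)$. Suppose that it is the $\tau_b$ matrix of $\boldsymbol X$. Then $\boldsymbol S$ is in case (I), so $S_2S_3$ has constant sign and must vanish. Thus any two points of an infinite independent sample from $(X_2,X_3)$ share a coordinate. Such points lie on one horizontal or vertical line, so $X_2$ or $X_3$ is constant, a contradiction.

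Finally, $(3/5,4/5,24/25)$ defines a correlation matrix of rank two that fits neither case of Lemma 3. ∎

## 6 Undecidability of attainability

We now show that no algorithm can tell which boundary points of $\mathcal T_d$ belong to $\mathcal K_d$.

An instance of Post's correspondence problem with five pairs consists of words $g_1,h_1,\dots,g_5,h_5$ over $\{1,2\}$. For a word $w=j_1\cdots j_l$ over $\{1,\dots,5\}$, put $g(w)=g_{j_1}\cdots g_{j_l}$ and $h(w)=h_{j_1}\cdots h_{j_l}$. A *solution* is a nonempty $w$ with $g(w)=h(w)$. Neary (2015) proved that no algorithm decides whether such an instance has a solution.

The reduction has two stages, which are proved in Appendices A and B.

**Proposition 3.** Let $n=1894$. From an instance one can compute a rational vector $q$ on $\mathcal V_n$ such that:

(a) if the instance has no solution, then $q$ is an attainable signature;

(b) if some random vector has tie matrix $C(q)$, then the instance has no solution.

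**Proposition 4.** From a rational candidate $q$ on $\mathcal V_n$ one can compute a rational matrix $M$ of order $4n+15$, with positive diagonal, such that:

(a) if $q$ is attainable, then $N(M)\in\mathcal K_{4n+15}$;

(b) if $N(M)\in\mathcal K_{4n+15}$, then some random vector has tie matrix $C(q)$.

**Theorem 5.**

(i) For each fixed $d\ge1894$, no algorithm decides whether a rational candidate on $\mathcal V_d$ is attainable.

(ii) For each fixed $d\ge7591$, no algorithm decides, given a rational $d\times d$ matrix $M$ with positive diagonal, whether $N(M)$ is a $\tau_b$ matrix.

*Proof.* Given an instance, compute $q$ as in Proposition 3. If $q$ is not a candidate, the instance has a solution. Otherwise compute $M$ as in Proposition 4. The two propositions show that the following are equivalent: the instance has no solution; $q$ is attainable; $N(M)\in\mathcal K_{7591}$. For larger $d$, append constant components in (i) and an identity block in (ii). ∎

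By the decidability of the theory of the real field (Tarski, 1951), neither attainable set can be described, in these dimensions, by finitely many polynomial equations and inequalities with algebraic coefficients. This remains true if auxiliary real variables, such as mixture weights, are allowed. In contrast, $\mathcal T_d$ and its interior do have such descriptions. We have not tried to minimize the dimensions in Theorem 5, and we do not know the smallest ones.

## Appendix A. Proof of Proposition 3

Both appendices use lexicographic products. If $Z$ has distribution function $F$ and $\Phi$ is the standard normal distribution function, put
$$Z\circ Z'=Z+F(Z-)+\{F(Z)-F(Z-)\}\Phi(Z').$$
Almost surely, $S(Z\circ Z')$ equals $S(Z)$ when $S(Z)\ne0$, and equals $S(Z')$ otherwise.

The arithmetic encoding in the first step is a standard device from the theory of probabilistic automata (Paz, 1971; Rote, 2024). Forcing a structure by making a sum of squares vanish is familiar from finitely forcible limits; see, for example, Glebov et al. (2013).

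### A.1 A weighted tree

Let $a(w)$ and $b(w)$ be the integers with base-three digits $g(w)$ and $h(w)$, the empty word having value zero. Define
$$\boldsymbol x(w)=\big(1,\,a,\,b,\,a^2,\,b^2,\,(a-b)^2-1\big)^\top,\qquad a=a(w),\ b=b(w).$$
Appending a letter $j$ to $w$ changes $a$ and $b$ by fixed affine maps. The six entries form a basis of the polynomials of degree at most two in $(a,b)$. Hence we can compute rational matrices $A_j$ with $\boldsymbol x(wj)=A_j\boldsymbol x(w)$ for all $w$. The digits are nonzero, so the instance has no solution if and only if
$$\boldsymbol x(w)\ge\boldsymbol 0\quad\text{for all nonempty }w.\tag{2}$$

Choose a rational $\theta>0$ with $\theta\sum_j\|A_j\|\le1/4$ in the $\ell^1$ operator norm. Let $\Omega$ consist of a root and of the points $(w,r)$, where $w$ is nonempty and $r\in\{1,\dots,6\}$. Give them the signed weights
$$\mu(\text{root})=z,\qquad\mu(w,r)=z\theta^{|w|}x_r(w).$$
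Since $\sum_{w\ne\emptyset}\theta^{|w|}\|\boldsymbol x(w)\|_1\le2/3$, there is a $z>0$ for which the weights sum to one.

The root has label $o$ and parity $0$. The point $(w,r)$ has label $(k,j,r)$, where $k\in\{0,1\}$ is the parity of $|w|$ and $j$ is the last letter of $w$. The set $\Lambda$ of labels has $61$ elements. Let $\pi_\ell$ be the total weight of label $\ell$, and write $\pi(E)=\sum_{\ell\in E}\pi_\ell$.

The six points with a given word $w$ form the *node* $w$, and the root alone forms the node $\emptyset$. We use three partitions of $\Omega$:

- The blocks of $\mathcal P_2$ are the nodes.
- For $k\in\{0,1\}$, a block of $\mathcal P_k$ consists of a node $w$ of parity $k$ and its children $w1,\dots,w5$. In $\mathcal P_1$ the root is an additional block.

Two points lie in the same node exactly when they share a block in both $\mathcal P_0$ and $\mathcal P_1$.

For a block $B$, let $\boldsymbol p_B\in\mathbb R^\Lambda$ list its weights by label, and put $\Gamma_i=\sum_{B\in\mathcal P_i}\boldsymbol p_B\boldsymbol p_B^\top$. The numbers $z$ and $\pi_\ell$ and the entries of $\Gamma_i$ are computable rationals. Indeed, they are obtained from the sums of $\theta^{|w|}\boldsymbol x(w)$ and of $\theta^{2|w|}\boldsymbol x(w)\otimes\boldsymbol x(w)$ over words of given parity and last letter. These sums are convergent geometric series in the matrices $(\theta\sum_jA_j)^2$ and $(\theta^2\sum_jA_j\otimes A_j)^2$.

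### A.2 Definition of $q$ and proof of (a)

Suppose first that (2) holds, so that $\mu$ is a probability distribution. Draw $\omega$ from $\mu$ and $(G_0,G_1,G_2)$ uniformly from $\{-1,1\}^3$. For each $E\subseteq\Lambda$ with $1\le|E|\le2$, draw $V_E$ uniformly from $(-1,1)$. All draws are independent. Number the blocks of $\mathcal P_i$, and let $n_i(\omega)$ be the number of the block containing $\omega$. Define
$$Y_i=(G_0+2G_1+4G_2)\circ\{G_in_i(\omega)\},\qquad L_E=\begin{cases}0&\text{if the label of $\omega$ is in }E,\\V_E&\text{otherwise.}\end{cases}$$
This gives $3+61+\binom{61}2=1894$ variables.

Given $\omega$ and $\omega^*$, their sign vector has the following law. The sign $S(L_E)$ is zero if both labels lie in $E$, and is an independent fair sign otherwise. With probability $7/8$, the three $S(Y_i)$ equal a common fair sign. With probability $1/8$, $S(Y_i)$ is zero if $\omega$ and $\omega^*$ share a block of $\mathcal P_i$, and is an independent fair sign otherwise.

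Now, whether or not (2) holds, define $q$ as the sum of these conditional laws with weights $\mu(\omega)\mu(\omega^*)$. Each conditional law depends only on the two labels and on which blocks are shared. Thus $q$ is a rational linear function of the products $\pi_\ell\pi_{\ell'}$ and of $\Gamma_0,\Gamma_1,\Gamma_2$, and it is computable. If (2) holds, it is the signature of the vector just constructed. This proves (a).

In all cases $C=C(q)$ satisfies
$$C(L_E,L_F)=\pi(E\cap F)^2,\qquad C(Y_i,L_E)=\tfrac18\boldsymbol 1_E^\top\Gamma_i\boldsymbol 1_E,\qquad C(Y_2,Y_i)=C(Y_2,Y_2),\tag{3}$$
where $\boldsymbol 1_E$ is the indicator vector of $E$.

### A.3 Proof of (b)

Let $Y_i$ and $L_E$ now denote arbitrary random variables with tie matrix $C$. Relations between events are understood up to null sets.

*Step 1: the labels.* By (3) and Lemma 1, the events $B_\ell=A(L_{\{\ell\}})$ are disjoint and $\mathbb P(B_\ell)\ge|\pi_\ell|$. Since $\sum\pi_\ell=1$, they partition the sample space and $\mathbb P(B_\ell)=\pi_\ell$. Write $B_F=\bigcup_{\ell\in F}B_\ell$ for $F\subseteq\Lambda$.

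The event $A(L_E)$ is disjoint from $B_\ell$ for $\ell\notin E$, so $A(L_E)\subseteq B_E$. Also $\mathbb P(L_E=L_E^*)=\mathbb P(B_E)^2$. By the equality case of Lemma 1(i), $L_E=L_E^*$ holds exactly when both copies fall in $B_E$.

*Step 2: the Gram matrices.* For an atom $\alpha$ of $Y_i$, let $p_\alpha(\ell)=\mathbb P(\{Y_i=\alpha\}\cap B_\ell)$. Step 1 and (3) give
$$\sum_\alpha(\boldsymbol 1_E^\top\boldsymbol p_\alpha)^2=\tfrac18\boldsymbol 1_E^\top\Gamma_i\boldsymbol 1_E\qquad\text{for }1\le|E|\le2.$$
By polarization,
$$\sum_\alpha\boldsymbol p_\alpha\boldsymbol p_\alpha^\top=\Gamma_i/8.\tag{4}$$

*Step 3: three consequences.* Let $\Lambda_k$ be the set of labels of parity $k$, so that $o\in\Lambda_0$. Let $\Lambda_{k,j}=\{(k,j,r):1\le r\le6\}$. Call $\{o\}$ and the sets $\Lambda_{k,j}$ *types*. Define linear maps into $\mathbb R^6$ by
$$\varphi_k(\boldsymbol p)=\sum_jp(k,j,\cdot)+1_{\{k=0\}}\,p(o)\,\boldsymbol x(\emptyset).$$

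**(F1)** For $k\in\{0,1\}$, every atom $\alpha$ of $Y_k$ satisfies $p_\alpha(1-k,j,\cdot)=\theta A_j\varphi_k(\boldsymbol p_\alpha)$ for all $j$.

These linear equations hold for the vectors $\boldsymbol p_B$, $B\in\mathcal P_k$, by construction. If a vector $\boldsymbol f$ is orthogonal to all these $\boldsymbol p_B$, then $\sum_\alpha(\boldsymbol f^\top\boldsymbol p_\alpha)^2=0$ by (4). Hence the equations hold for every $\boldsymbol p_\alpha$.

**(F2)** For each atom $\nu$ of $Y_2$, the event $\{Y_2=\nu\}$ lies in $B_F$ for a single type $F$.

Indeed, $\Gamma_2(\ell,\ell')=0$ for labels of different types, and all terms in (4) are nonnegative.

**(F3)** Let $k\in\{0,1\}$, and let $F=\Lambda_k$ or $F=\Lambda_{1-k,j}$. The non-null events of the form $\{Y_k=\alpha\}\cap B_F$ are the same as those of the form $\{Y_2=\nu\}\cap B_F$.

Each block of $\mathcal P_k$ contains at most one node with labels in $F$. Hence $\boldsymbol 1_F^\top\Gamma_k\boldsymbol 1_F=\boldsymbol 1_F^\top\Gamma_2\boldsymbol 1_F$. By (4), ties of $Y_k$ and ties of $Y_2$ with both copies in $B_F$ are equally likely. By the last identity in (3), a tie of $Y_2$ implies a tie of $Y_k$. The two tie events therefore coincide when both copies lie in $B_F$. So $Y_2$ is constant on each non-null event $\{Y_k=\alpha\}\cap B_F$, and conversely.

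*Step 4: induction along words.* We claim that for every word $w$, of parity $k$ say, there are an atom $\nu$ of $Y_2$ and $c>0$ such that
$$\{Y_2=\nu\}\subseteq B_{\Lambda_k},\qquad\varphi_k(\boldsymbol p_\nu)=c\,\boldsymbol x(w).$$
For $w=\emptyset$ this follows from $\Gamma_2(o,o)=z^2>0$, (4) and (F2).

Suppose that it holds for $w$. By (F3) there is an atom $\alpha$ of $Y_k$ with $\{Y_k=\alpha\}\cap B_{\Lambda_k}=\{Y_2=\nu\}$. Then $\varphi_k(\boldsymbol p_\alpha)=c\,\boldsymbol x(w)$, and (F1) gives
$$p_\alpha(1-k,j,\cdot)=c\theta\,\boldsymbol x(wj).\tag{5}$$
The first entry of (5) is positive. By (F3) and (F2), the event $\{Y_k=\alpha\}\cap B_{\Lambda_{1-k,j}}$ thus equals $\{Y_2=\nu'\}$ for an atom $\nu'$. This atom satisfies the claim for $wj$.

The left side of (5) is a vector of probabilities. Hence (2) holds, and the instance has no solution. ∎

## Appendix B. Proof of Proposition 4

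A $\tau_b$ matrix does not display the numbers $\sigma_i^2=\mathbb ES_i^2$. The following lemma allows us to recover them. Fix $(p_1,p_2,p_3)=(1/6,1/3,1/2)$.

**Lemma 4.** Let the trivariate vector $\boldsymbol X$ have $\tau_b$ matrix $P$.

(i) If $P_{12}=2r-1$ and $P_{13}=P_{23}=\sqrt r$ with $1/2<r<1$, then $\sigma_1^2=\sigma_2^2=\sigma_3^2/r$.

(ii) If $P$ is the $\tau_b$ matrix of the indicators of three disjoint events with probabilities $p_1,p_2,p_3$, then $\sigma_h^2=2p_h(1-p_h)$ for $h=1,2,3$.

*Proof.* (i) The matrix has rank two, and its kernel gives $S_1/\sigma_1+S_2/\sigma_2=2\sqrt r\,S_3/\sigma_3$. Its entries are positive, so case (II) of Lemma 3 applies. Since $2r-1\ne\sqrt r$, the coefficient $2$ belongs to $S_3$. Comparing coefficients gives the result.

(ii) Here $P_{ij}=-\sqrt{o_io_j}$ for $i\ne j$, where $o_h=p_h/(1-p_h)$. These entries have distinct absolute values, and the kernel of $P$ is spanned by a positive vector. Lemma 3 thus gives $S_1+S_2+S_3=0$.

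Consider the set of values in an infinite independent sample from $\boldsymbol X$. Almost surely, any two distinct points of this set agree in exactly one coordinate. Each of the three coordinates occurs in this role, because no $P_{ij}$ is zero.

No three points agree in the same coordinate. If they agreed in the third, say, their first coordinates would be distinct, and so would their second. A point with a different third coordinate could then agree with at most two of them.

Each point therefore has at most one partner for each coordinate, so the set has three or four points. In either case each coordinate takes exactly two values, which we recode increasingly as $0$ and $1$. Then $\boldsymbol S=\boldsymbol X-\boldsymbol X^*$, so $X_1+X_2+X_3$ is constant. Thus $\boldsymbol X$ or $\boldsymbol 1-\boldsymbol X$ consists of the indicators of a partition. The products $o_io_j$ determine the odds of its three parts, and hence their probabilities are $p_1,p_2,p_3$. ∎

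### B.1 Definition of $M$ and proof of (a)

Suppose first that $\boldsymbol Y$ has signature $q$. Let $H$ take the values $1,2,3$ with probabilities $p_1,p_2,p_3$. Let $U,V_1,\dots,V_{n+2}$ be uniform on $(-1,1)$. Take $\boldsymbol Y$ and all these variables to be independent. Put $I_h=1_{\{H=h\}}$, and obtain $H'$ from $H$ by exchanging the values $1$ and $2$. For $i\le n$ and $h=1,2$, define
$$Z_i=\begin{cases}Y_i&\text{if }H=3,\\V_i&\text{otherwise,}\end{cases}\qquad Z_{n+h}=\begin{cases}0&\text{if }H=h,\\V_{n+h}&\text{otherwise.}\end{cases}$$
Let $\boldsymbol X$ consist of $I_1,I_2,I_3,H,H'$ and the variables
$$H\circ Z,\quad H\circ(-Z),\qquad Z\in\{U\}\cup\{Z_i,\ Z_i\circ U:1\le i\le n+2\}.$$
Its dimension is $4n+15$.

When $H\ne H^*$, the sign vector of $\boldsymbol X$ is determined by $H$ and $H^*$. When $H=H^*$, it is determined by $S(U)$ and the $S(Z_i)$, whose law is as follows:

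- If $H=3$, then $(S(Z_1),\dots,S(Z_n))$ has law $q$, and the other three are independent fair signs.
- If $H=h\le2$, then $S(Z_{n+h})=0$, and all the others are independent fair signs.

This recipe defines a $\mathcal V_{4n+15}$-valued vector $\tilde{\boldsymbol S}$ for every candidate $q$, attainable or not. Put $M=\mathbb E\tilde{\boldsymbol S}\tilde{\boldsymbol S}^\top$. This matrix is rational and computable, its diagonal is positive, and (a) holds by construction.

### B.2 Proof of (b)

Suppose that $\boldsymbol X'$ has $\tau_b$ matrix $N(M)$. We name its components after those of $\boldsymbol X$.

*Step 1: $M(\boldsymbol X')=M$.* It suffices to compare the diagonals. Lemma 4(ii) shows that they agree at $I_1,I_2,I_3$. The components of $\tilde{\boldsymbol S}$ satisfy
$$\tilde S(H)+\tilde S(H')=2\tilde S(I_3),\qquad\tilde S(H\circ Z)+\tilde S(H\circ(-Z))=2\tilde S(H).$$
Each of these triples gives a submatrix of $N(M)$ of the form in Lemma 4(i), where $r$ is the ratio of the third diagonal entry of $M$ to the first. For the first triple, $r=(1/2)/(11/18)=9/11$. For the others $11/18\le r<1$, since $\tilde S(H\circ Z)\neq0$ has positive probability on $\{H=H^*\}$. Lemma 4(i) now shows that the diagonals agree at $H$ and $H'$, and then at all remaining components.

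*Step 2: the tie probabilities.* Denote the signs of the components $H\circ U$, $H\circ Z_i$ and $H\circ(Z_i\circ U)$ by $W$, $D_i$ and $D_i^+$, and let $T_i=D_i^+-D_i$. For $\tilde{\boldsymbol S}$, the quantities
$$1-W^2,\qquad1-(D_i^+)^2,\qquad D_i(D_i-D_i^+),\qquad T_i(T_i-W)$$
vanish identically. By Step 1 they have mean zero for $\boldsymbol X'$.

The first three are nonnegative, so they vanish almost surely for $\boldsymbol X'$. This gives $|T_i|=1_{\{D_i=0\}}$. The fourth quantity is then nonnegative too, and it also vanishes. Hence $T_i=1_{\{D_i=0\}}W$, and
$$\mathbb P(D_i=D_j=0)=\mathbb E(T_iT_j).$$
The right side is determined by $M$, and the same identity holds for $\tilde{\boldsymbol S}$. The components $X'_1,\dots,X'_{n+2}$ of $\boldsymbol X'$ that correspond to $H\circ Z_1,\dots,H\circ Z_{n+2}$ therefore have the block-diagonal tie matrix
$$\operatorname{diag}\big(C(q)/4,\ p_1^2,\ p_2^2\big).$$

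*Step 3: conditioning.* By Lemma 1, the events $A(X'_{n+1})$ and $A(X'_{n+2})$ have probabilities at least $1/6$ and $1/3$. They are almost surely disjoint from each other and from $\bigcup_{i\le n}A(X'_i)$. This union thus has probability at most $1/2$. After extending the probability space if necessary, enlarge it to an event $B$ of probability exactly $1/2$.

Almost every tie in one of $X'_1,\dots,X'_n$ has both copies in $B$. The conditional distribution of $(X'_1,\dots,X'_n)$ given $B$ therefore has tie matrix $C(q)$. ∎
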